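\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\F}{{\sf F}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sx}{{\sf x}}
\newcommand{\sy}{{\sf y}}
\newcommand{\sa}{{\sf a}}
\newcommand{\sbb}{{\sf b}}
\DeclareMathOperator{\Bo}{Bo}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\title{A short variational proof of well-posedness for two-layer Green-Naghdi systems with improved frequency dispersion}
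\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the well-posedness theorem of Duch\^ene, Israwi and Talhouk for their two-layer Green-Naghdi systems with surface tension. Once the systems are written as Euler-Lagrange equations, all energy estimates follow from one identity for the second variation and one multilinear bound, and solutions are limits of solutions to ordinary differential equations. An estimate in Wiener norms then bounds the time of existence in terms of the initial data. For every regularity index $N\geq5$ we recover the theorem in full, under weaker hypotheses. For the lowest index, $N=4$, we recover all of it except that one term in the bound on the time of existence carries an extra factor. This factor matters only when the surface tension is weak and the initial flux is small.
\end{abstract}

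\section{Introduction}

\subsection{Motivation}

Long waves at the interface between two fluids of different densities are often described by the two-layer Green-Naghdi equations of Miyata~\cite{Miyata} and Choi and Camassa~\cite{ChoiCamassa}. These equations exaggerate the Kelvin-Helmholtz instability caused by shear across the interface~\cite{JoChoi}. Duch\^ene, Israwi and Talhouk~\cite{DIT} inserted Fourier multipliers in the dispersive terms, so as to adjust the behavior at high frequencies without losing accuracy at low ones. Their main result~\cite[Theorem~5.3]{DIT} states that the resulting systems are well-posed when the shear is small enough, on a time interval whose dependence on the parameters is explicit.

Their proof controls space and time derivatives together, following Rousset and Tzvetkov~\cite{RoussetTzvetkov} and Lannes~\cite{Lannes}. It computes the linearized operators explicitly, estimates the remainders term by term, solves a regularized linear problem, and ends with a Picard iteration. We know of no other proof. The closest later works concern a single layer: Emerald and Paulsen~\cite{EmeraldPaulsen} treat a related full dispersion system without surface tension, and Liu and Yang~\cite{LiuYang} apply a space-time energy to the shallow-water system with surface tension.

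The proof below works with the Lagrangian of the system, which has three benefits.
\begin{itemize}
\item The linearized operators are never computed. They form the second variation of the Lagrangian, so their symmetry is automatic, and a two-line identity yields both the a priori estimates and uniqueness.
\item All remainders are higher variations of the Lagrangian. One multilinear estimate covers the dispersive ones, and one integration by parts in time covers the capillary ones.
\item The identity survives a frequency cut-off. Approximate solutions therefore come from an ordinary differential equation, with no linear theory and no iteration.
\end{itemize}

Several ingredients are borrowed. The function spaces, the quadratic form used as an energy, and the use of sub-additivity in product estimates come from~\cite{DIT}. The variational structure is described in~\cite[Section~2]{DIT} and goes back to Miles and Salmon~\cite{MilesSalmon} for one layer. Symmetrizing with a Hessian is classical~\cite{FriedrichsLax}. Energies built on time derivatives, and the resulting need to regularize data in a compatible way, are familiar from initial-boundary value problems~\cite{DafermosHrusa,MilaniShibata}. Wiener norms are a standard tool for dispersive systems; see for instance~\cite{ColinLannes}. No result of these papers is used in the proof.

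We fall short of~\cite[Theorem~5.3]{DIT} on one point: at the lowest regularity, $N=4$, our time of existence is shorter than the one stated there in a certain range of parameters. Remark~\ref{R.N4} describes this range, and explains why the argument of~\cite{DIT} does not seem to cover it either.

\subsection{The modified Green-Naghdi systems}

The unknown is $U=(\zeta,w)$, where $\zeta(t,x)$ is the deformation of the interface, $w(t,x)$ is the flux, and $x\in\RR$. The layers have depths $h_1=1-\epsilon\zeta$ and $h_2=\delta^{-1}+\epsilon\zeta$. The parameters $\epsilon,\mu,\gamma,\Bo^{-1}\geq0$ and $\delta>0$ measure amplitude, shallowness, density ratio, surface tension and depth ratio. Given two functions $\F_1,\F_2$, we set $\gamma_1=\gamma$, $\gamma_2=1$ and introduce the skew-symmetric operators
\[\Lambda_i=\sqrt{\gamma_i\mu}\;\partial_x\F_i(\sqrt\mu D),\qquad D=-{\rm i}\partial_x .\]
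The systems of~\cite{DIT} are
\begin{equation}\label{GN}
\left\{\begin{array}{l}
\partial_t\zeta+\partial_xw=0,\\[1ex]
\displaystyle\partial_t(\cA w)+(\gamma+\delta)\partial_x\zeta+\frac\epsilon2\partial_x\Big(\frac{h_1^2-\gamma h_2^2}{(h_1h_2)^2}w^2\Big)
=\epsilon\,\partial_x\mathcal R+\frac{\gamma+\delta}{\Bo}\,\partial_x^2\Big(\frac{\partial_x\zeta}{\sqrt{1+\mu\epsilon^2|\partial_x\zeta|^2}}\Big),
\end{array}\right.
\end{equation}
where, with $u_i=w/h_i$,
\[
\cA w=\sum_{i=1}^2\Big(\gamma_iu_i-\frac1{3h_i}\Lambda_i\{h_i^3\Lambda_iu_i\}\Big),\qquad
\mathcal R=\sum_{i=1}^2(-1)^i\Big(\frac{u_i}{3h_i}\Lambda_i\{h_i^3\Lambda_iu_i\}+\frac12(h_i\Lambda_iu_i)^2\Big).
\]
The choice $\F_i\equiv1$ gives the classical model with surface tension.

\subsection{Outline of the paper}

Section~\ref{S.main} introduces the function spaces and states the theorem. Section~\ref{S.Lagrange} contains the Lagrangian formulation and the energy identity. The theorem is proved in Section~\ref{S.proof}: existence, uniqueness and the energy bound in Sections~\ref{S.technical}--\ref{S.existence}, and the bound on the time of existence in terms of the data in Section~\ref{S.time}.

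\section{Functional setting and main result}\label{S.main}

We write $\m=\max\{\epsilon,\gamma,\delta,\delta^{-1},\mu,\Bo^{-1}\}$. Constants $C(\cdot)$ are nondecreasing in their arguments and may also depend on the regularity index $N$. The Sobolev spaces $H^s$ refer to $x$ only, while $\partial^\alpha=\partial_t^{\alpha_1}\partial_x^{\alpha_2}$. The bracket $\langle\cdot,\cdot\rangle$ extends the $L^2$ inner product.

\begin{Definition}[\cite{DIT}]
The function $\F_i$ is admissible if it is even, positive and twice differentiable with $\F_i''$ bounded, if $\F_i(0)=1$, and if $k\mapsto|k|\F_i(k)$ is sub-additive.
\end{Definition}

We assume that $\F_1,\F_2$ are admissible. Sub-additivity gives $\F_i(k)\leq\F_i(k/n)$ for all integers $n\geq1$, hence $\F_i\leq1$. Let $\lambda_i(\xi)=\sqrt{\gamma_i\mu}\,|\xi|\F_i(\sqrt\mu\xi)$ and
\[\sx(\xi)=(1+\Bo^{-1}\xi^2)^{1/2},\qquad \sy(\xi)=\big(1+\lambda_1(\xi)^2+\lambda_2(\xi)^2\big)^{1/2}.\]
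Since $\lambda_i$ is sub-additive,
\begin{equation}\label{weight}
\sy(\xi+\xi')\leq\sy(\xi)+\sy(\xi')\leq2\,\sy(\xi)\sy(\xi'),\qquad \sy(\xi)^2\leq1+(1+\gamma)\mu\xi^2 .
\end{equation}
We use the norms
\[|f|_X=|\sx\hat f|_{L^2},\qquad|f|_Y=|\sy\hat f|_{L^2},\qquad|f|_Z=|\sy\hat f|_{L^1},\qquad|f|_{Z^-}=|\hat f/\sy|_{L^1},\]
and set $\cH=X\times Y$. One has $H^1\subset X\cap Y\cap Z^-$ and $H^s\subset Z$ for $s>3/2$, with constants $C(\m)$ for fixed $s$. Finally,
\[E^N(U)=\sum_{|\alpha|\leq N}|\partial^\alpha U|_\cH^2,\qquad|f|_{Z^N}=\sum_{|\alpha|\leq N}|\partial^\alpha f|_Z .\]
The energy $E^N$ is that of~\cite{DIT}, and the $Z^N$ norms are equivalent to theirs up to a numerical factor. We write $U\in C_{\rm w}([0,T);X^N\times Y^N)$ when $\partial^\alpha U$ is weakly continuous with values in $\cH$ for all $|\alpha|\leq N$. Solutions are always understood to satisfy $\inf_xh_i>0$.

As in~\cite[Remark~5.4]{DIT}, the time derivatives of the initial data are defined by the system. Thus $U^0\in X^N\times Y^N$ means that there are $U^{[0]}=U^0,U^{[1]},\dots,U^{[N]}$, with $\partial_x^jU^{[k]}\in\cH$ for $j+k\leq N$, which satisfy the relations obtained by differentiating~\eqref{GN} up to $N-1$ times in $t$ and replacing $\partial_t^kU$ with $U^{[k]}$. They are unique because $\cA$ is invertible (Lemma~\ref{L.hyp}), and they are used to evaluate $E^N(U^0)$ and $|w^0|_{Z^1}$.

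Fix $\varsigma\in[0,1]$ and $K_{\F_i}$ such that $\F_i(k)^2\leq K_{\F_i}|k|^{-2\varsigma}$.\footnote{This is the normalization of~\cite[Appendix~B]{DIT}. That of~\cite[Definition~5.1]{DIT} changes $\Upsilon_\F$ by a factor bounded in terms of the $K_{\F_i}$.} We assume that
\[\Upsilon_\F=\epsilon^2\big(1+(\gamma K_{\F_1}+K_{\F_2})(\mu\Bo)^{1-\varsigma}\big)\]
is finite, and set $\kappa=\sup_\xi\sy(\xi)/\sx(\xi)\geq1$. From $\lambda_i^2\leq\gamma_iK_{\F_i}(\mu\Bo)^{1-\varsigma}\sx^2$ and~\eqref{weight},
\begin{equation}\label{kappa}
|f|_Y\leq\kappa|f|_X,\qquad\epsilon\kappa\leq\Upsilon_\F^{1/2},\qquad\Bo^{-1}\leq C(\m)\,\kappa^{-2}.
\end{equation}

\begin{Theorem}[Well-posedness]\label{T.WP}
Let $N\geq4$ and $U^0=(\zeta^0,w^0)\in X^N\times Y^N$, with $1-\epsilon\zeta^0\geq h_0>0$ and $\delta^{-1}+\epsilon\zeta^0\geq h_0$. There is $K=C(\m,h_0^{-1},\epsilon|\zeta^0|_{H^2})$ such that, if
\[\Upsilon_\F|w^0|_Z^2\leq K^{-1},\]
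then for some $T\in(0,\infty]$ system~\eqref{GN} has a unique solution $U\in C_{\rm w}([0,T);X^N\times Y^N)$ with initial data $U^0$. Moreover, with ${\bf C}_0=C(\m,h_0^{-1},E^N(U^0))$,
\begin{align}
\sup_{[0,T)}E^N(U)&\leq{\bf C}_0\,E^N(U^0),\label{bound-E}\\
T^{-1}&\leq{\bf C}_0\Big(\epsilon+\Upsilon_\F^{1/2}\sup_{[0,T)}|\partial_tw|_Z\Big),\label{bound-T1}\\
T^{-1}&\leq{\bf C}_0\Big(\epsilon\kappa^\nu+\Upsilon_\F^{1/2}|w^0|_{Z^1}\Big),\qquad
\nu=\begin{cases}0&\text{if }N\geq5,\\ 1/16&\text{if }N=4.\end{cases}\label{bound-T2}
\end{align}
\end{Theorem}

\begin{Remark}[Comparison with the original statement]
Theorem~5.3 of~\cite{DIT} also assumes that $(\gamma+\delta)-\epsilon^2(h_2^{-3}+\gamma h_1^{-3})|w^0|^2\geq k_0>0$ initially. Its constants may depend on $k_0^{-1}$, its $K$ may depend on $\epsilon|\zeta^0|_{H^3}$, and its smallness condition involves $|w^0|_{Z^1}$. It asserts existence, uniqueness, \eqref{bound-E} and
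\begin{equation}\label{bound-DIT}
T^{-1}\leq{\bf C}_0\big(\epsilon+\Upsilon_\F^{1/2}|w^0|_{Z^1}+\Upsilon_\F|w^0|_{Z^2}^2\big).
\end{equation}
Theorem~\ref{T.WP} therefore contains it for $N\geq5$, and shows that the last term in~\eqref{bound-DIT} is then unnecessary.
\end{Remark}

\begin{Remark}[The time of existence for $N=4$]\label{R.N4}
For $N=4$, \eqref{bound-T2} implies~\eqref{bound-DIT} when $|w^0|_{Z^1}\geq\kappa^{-15/16}$. It also does so when $\kappa$ stays bounded, for instance if $\varsigma=1$ or if $\mu\Bo$ is bounded. In the remaining range we lose at most a factor $\kappa^{1/16}$, and we do not know whether~\eqref{bound-DIT} holds.

The growth rates derived in~\cite[Section~B.5]{DIT} involve norms of the iterates over the whole time interval, which are then replaced with the norms of $w^0$. We could not justify that step, since these norms are not propagated even by the linear flow. Indeed, take $\epsilon=0$, $w^0=0$ and $\zeta^0=\ell^{-1/2}g(x/\ell)$, with $g\neq0$ a Schwartz function and $\ell\to\infty$. Then $E^N(U^0)$ is bounded and $|w^0|_{Z^2}=O(\ell^{-3/2})$, whereas $|w|_Z$ is of order $\ell^{-1/2}$ at time $\ell$. Without the replacement, the estimates of~\cite{DIT} lead to~\eqref{bound-DIT} with the norms of $w$ on $[0,T)$ in place of those of $w^0$. That bound follows from~\eqref{bound-T1} for all $N\geq4$.
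\end{Remark}

\section{Lagrangian structure}\label{S.Lagrange}

For $h_1=1-\eta$ and $h_2=\delta^{-1}+\eta$, define
\begin{equation}\label{def-B}
B[\eta](f,g)=\sum_{i=1}^2\int_\RR\gamma_i\frac{fg}{h_i}+\frac13h_i^3\,\Lambda_i\Big\{\frac f{h_i}\Big\}\Lambda_i\Big\{\frac g{h_i}\Big\}\,\dd x .
\end{equation}
The Lagrangian is $L=\cT-\cV$, where
\[\cT(U)=\frac12B[\epsilon\zeta](w,w),\qquad
\cV(\zeta)=(\gamma+\delta)\int_\RR\frac{\zeta^2}2+\frac1{\Bo}\,\frac{|\partial_x\zeta|^2}{1+\sqrt{1+\mu\epsilon^2|\partial_x\zeta|^2}}\,\dd x .\]
It is smooth on the subset of $H^2\times H^2$ where $\inf h_i>0$. We write $L'=(L_\zeta,L_w)$ for its gradient. Since $\partial h_i/\partial\zeta=(-1)^i\epsilon$,
\[\cT_w=\cA w,\qquad\cT_\zeta=\epsilon\mathcal R-\frac\epsilon2\frac{h_1^2-\gamma h_2^2}{(h_1h_2)^2}w^2,\qquad
\cV'=(\gamma+\delta)\Big(\zeta-\frac1{\Bo}\partial_x\frac{\partial_x\zeta}{\sqrt{1+\mu\epsilon^2|\partial_x\zeta|^2}}\Big).\]
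For a pair $\Pi=(\Pi_\zeta,\Pi_w)$, let $\cD\Pi=\partial_t\Pi_w-\partial_x\Pi_\zeta$. System~\eqref{GN} is then
\begin{equation}\label{EL}
\partial_t\zeta+\partial_xw=0,\qquad\cD L'(U)=0 .
\end{equation}
As $L'$ commutes with translations, $\partial_x$ acts on $L'(U)$ through the same chain rule as $\partial_t$.

A bounded symmetric bilinear form $Q$ on $\cH$ is identified with an operator from $\cH$ to $\cH^\star$. For $\dot U=(\dot\zeta,\dot w)$, we associate with it the energy
\[\cE_Q(\dot U)=Q\big(\dot U,(0,\dot w)\big)-\tfrac12Q(\dot U,\dot U)=\tfrac12Q\big((0,\dot w),(0,\dot w)\big)-\tfrac12Q\big((\dot\zeta,0),(\dot\zeta,0)\big).\]

\begin{Lemma}[Energy identity]\label{L.identity}
Let $Q(t)$ be a $C^1$ family of such forms, and let $\dot U$ be $C^1$ in time with values in $\cH$, with $\partial_t\dot\zeta+\partial_x\dot w=0$. Then
\[\frac{\dd}{\dd t}\cE_Q(\dot U)=\big\langle\cD(Q\dot U),\dot w\big\rangle-\frac12(\partial_tQ)(\dot U,\dot U).\]
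\end{Lemma}
\begin{proof}
For $g\in X^\star$ one has $\langle\partial_xg,\dot w\rangle=\langle g,\partial_t\dot\zeta\rangle$. Hence $\langle\cD(Q\dot U),\dot w\rangle=\frac{\dd}{\dd t}Q(\dot U,(0,\dot w))-Q(\dot U,\partial_t\dot U)$, and the last term equals $\frac12\frac{\dd}{\dd t}Q(\dot U,\dot U)-\frac12(\partial_tQ)(\dot U,\dot U)$.
\end{proof}

\section{Proof of Theorem~\ref{T.WP}}\label{S.proof}

\subsection{Technical results}\label{S.technical}

Let $B^{(k)}(f_1,\dots,f_k;f_{k+1},f_{k+2})$ be the $k$-th derivative of $\eta\mapsto B[\eta](f_{k+1},f_{k+2})$ in the directions $f_1,\dots,f_k$. We call the first $k$ arguments the $\zeta$-slots and the last two the $w$-slots. Every derivative of $\cT$ is a linear combination of terms $\epsilon^kB^{(k)}$ evaluated at $\eta=\epsilon\zeta$. In such a term, a $w$-slot which receives no variation is filled by $w$ itself.

\begin{Lemma}\label{L.multi}
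Let $\eta\in H^2$ with $h_1,h_2\geq h_0/2$, and let $k\geq0$. There is $C=C(k,\m,h_0^{-1},|\eta|_{H^2})$ such that, for any two indices $p\neq q$,
\begin{equation}\label{multi-Y}
|B^{(k)}(f_1,\dots,f_{k+2})|\leq C\,|f_p|_Y|f_q|_Y\prod_{j\neq p,q}|f_j|_Z .
\end{equation}
For any $p$, the distribution $S:f_p\mapsto B^{(k)}(f_1,\dots,f_{k+2})$ satisfies
\begin{equation}\label{multi-Z}
|S|_{Z^-}\leq C\prod_{j\neq p}|f_j|_Z .
\end{equation}
\end{Lemma}
\begin{proof}
By~\eqref{def-B}, $B^{(k)}$ is a linear combination of integrals $\int\pi_0$ and $\int\pi_0(\Lambda_i\pi_1)(\Lambda_i\pi_2)$. Here each $\pi_l$ is an integer power of $h_i$ times a product of some of the $f_j$, and each $f_j$ occurs exactly once. A power of $h_i$ is the sum of a constant and a function bounded in $H^2\subset Z$. We expand, and count these functions as further arguments. In Fourier variables, each integral becomes
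\[\int_{\sum\xi_j=0}m(\xi_1,\xi_2,\dots)\prod_j\hat f_j(\xi_j),\qquad\text{with }|m|\leq C\prod_j\sy(\xi_j)\text{ by~\eqref{weight}}.\]
Both estimates follow from Young's inequality for convolutions, applied to the functions $\sy|\hat f_j|$.
\end{proof}

Let $\phi(s)=\sqrt{1+s^2}$, whose derivatives are all bounded. For $j\geq2$,
\[\cV^{(j)}(f_1,\dots,f_j)=\frac{\gamma+\delta}{\Bo}(\epsilon\sqrt\mu)^{j-2}\int_\RR\phi^{(j)}(\epsilon\sqrt\mu\,\partial_x\zeta)\prod_{i=1}^j\partial_xf_i\,\dd x,\]
with the additional term $(\gamma+\delta)\int f_1f_2$ when $j=2$. Therefore
\begin{equation}\label{multi-V}
|\cV^{(j)}(f_1,\dots,f_j)|\leq C(j,\m)\,\epsilon^{j-2}|f_1|_X|f_2|_X\prod_{i\geq3}|f_i|_{H^2}.
\end{equation}
Where uniformity in $\kappa$ is not needed, we use the following consequence of~\eqref{kappa}, \eqref{multi-Y} and~\eqref{multi-V}:
\begin{equation}\label{multi-L}
|L^{(j)}(U)(\Phi_1,\dots,\Phi_j)|\leq C(j,\kappa,\m,h_0^{-1},|U|_{H^2})\,|\Phi_1|_\cH|\Phi_2|_\cH\prod_{i\geq3}|\Phi_i|_{H^2}\qquad(j\geq2).
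\end{equation}

\subsection{Hyperbolicity and stability}

For $K_1\geq1$, consider the open convex subset of $H^2\times H^2$
\[\cO=\Big\{(\zeta,w)\ :\ \inf h_1,\ \inf h_2>\frac{h_0}2,\quad\epsilon|\zeta|_{H^2}<\epsilon|\zeta^0|_{H^2}+1,\quad\epsilon\kappa|w|_Z<\frac1{K_1}\Big\}.\]
It contains $0$, because $\zeta^0$ vanishes at infinity.

\begin{Lemma}\label{L.hyp}
One can choose $K_1$ and $C$ of the form $C(\m,h_0^{-1},\epsilon|\zeta^0|_{H^2})$ so that, for every $U\in\cO$, the operator $\cA:Y\to Y^\star$ is coercive and
\begin{gather}
C^{-1}|\dot U|_\cH^2\leq\cE_{L''(U)}(\dot U)\leq C|\dot U|_\cH^2,\label{coercive}\\
|L'''(U)(U',\dot U,\dot U)|\leq C\big(\epsilon|\zeta'|_{H^2}+\epsilon\kappa|w'|_Z\big)|\dot U|_\cH^2\label{rate}
\end{gather}
for all $\dot U\in\cH$ and $U'=(\zeta',w')\in H^2\times H^2$.
\end{Lemma}
\begin{proof}
One has $\langle\cA f,f\rangle=B(f,f)$, which controls $|f|_{L^2}^2$ and $|\Lambda_i\{f/h_i\}|_{L^2}^2$. Writing $f=h_i\cdot f/h_i$ and using the sub-additivity of $\lambda_i$ gives $|\Lambda_if|_{L^2}\leq C(|\Lambda_i\{f/h_i\}|_{L^2}+|f/h_i|_{L^2})$. So $B$ is coercive on $Y$. Since $\phi''(s)=(1+s^2)^{-3/2}$, the form $\cV''$ is coercive on $X$. None of these constants depends on $K_1$. Now
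\[2\cE_{L''(U)}(\dot U)=B(\dot w,\dot w)+\cV''(\dot\zeta,\dot\zeta)-\tfrac12\epsilon^2B''(\dot\zeta,\dot\zeta;w,w),\]
and on $\cO$ we have, for every $f\in X$,
\begin{equation}\label{shear}
\epsilon|w|_Z|f|_Y\leq K_1^{-1}|f|_X .
\end{equation}
By~\eqref{multi-Y}, the last term of the energy is at most $CK_1^{-2}|\dot\zeta|_X^2$. This gives~\eqref{coercive} for $K_1$ large.

For~\eqref{rate}, the contribution of $\cV$ is covered by~\eqref{multi-V}. In that of $\cT$, we place both copies of $\dot U$ in $Y$. By~\eqref{multi-Y}, the terms containing $\zeta'$ and those containing $w'$ are bounded respectively by
\[C\epsilon|\zeta'|_Z\big(|\dot w|_Y+\epsilon|w|_Z|\dot\zeta|_Y\big)^2\qquad\text{and}\qquad C\epsilon|w'|_Z|\dot\zeta|_Y\big(|\dot w|_Y+\epsilon|w|_Z|\dot\zeta|_Y\big).\]
It remains to use~\eqref{shear} and $|\dot\zeta|_Y\leq\kappa|\dot\zeta|_X$.
\end{proof}

We fix this $K_1$ and take $K=4K_1^2$ in the theorem, so that $\epsilon\kappa|w^0|_Z\leq1/(2K_1)$. Then $\cO$ contains the closed set
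\[\cO'=\big\{U\ :\ \epsilon|\zeta-\zeta^0|_{H^2}+\epsilon\kappa|w-w^0|_Z\leq d_0\big\},\qquad d_0=\tfrac14\min\{h_0,K_1^{-1}\}.\]

\begin{Lemma}[Stability]\label{L.stability}
Let $U,\tilde U\in C^1([0,t];H^2\times H^2)$ take values in $\cO$. Assume that they satisfy the first equation of~\eqref{EL}, and that $\cD L'(U)=R$ and $\cD L'(\tilde U)=\tilde R$. Then
\[\sup_{[0,t]}|U-\tilde U|_\cH\leq C\Big(|U(0)-\tilde U(0)|_\cH+\int_0^t|R-\tilde R|_{Y^\star}\Big),\]
where $C$ depends only on the parameters, on $\cO$, on $t$ and on the $C^1([0,t];H^2\times H^2)$ norms of $U$ and $\tilde U$.
\end{Lemma}
\begin{proof}
Let $\dot U=U-\tilde U$ and $Q=\int_0^1L''(\tilde U+s\dot U)\,\dd s$, so that $\cD(Q\dot U)=R-\tilde R$. As $\cO$ is convex and $\cE_Q$ is linear in $Q$, the bounds~\eqref{coercive} hold for $\cE_Q$. Lemma~\ref{L.identity}, \eqref{rate} and Gronwall's inequality give the result.
\end{proof}

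If $\epsilon=0$, the system is linear with constant coefficients; it is solved by Fourier transform and conserves $\cE_{L''}(\partial^\alpha U)$. If $U^0=0$, then $U=0$ is a solution. In both cases $T=\infty$, so when constructing solutions we assume that $\epsilon>0$ and $U^0\neq0$.

\subsection{The regularized system}

Let $P={\bf 1}(|D|\leq n)$. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $n\to\infty$, uniformly in time, with the data and all parameters fixed. We project~\eqref{EL} with $P$. This alters the initial time derivatives, which enter $E^N$, so we restore them by a forcing that acts only during a time $1/n$.

Let $\Pi_k[U^\bullet]$ be the expression that the chain rule gives for $\partial_t^kL'(U)$, with $U^{[j]}$ substituted for $\partial_t^jU$. Fix a smooth function $\chi$, equal to $1$ near $0$ and supported in $[-1,1]$, and set
\[G_k=P\big(\Pi_k[PU^\bullet]-\Pi_k[U^\bullet]\big),\qquad G(t)=\chi(nt)\sum_{k=0}^N\frac{t^k}{k!}G_k .\]
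The regularized system, for an unknown $U_n=(\zeta_n,w_n)$ with $PU_n=U_n$, is
\begin{equation}\label{EL-n}
\partial_t\zeta_n+\partial_xw_n=0,\qquad\cD\big(PL'(U_n)-G\big)=0,\qquad U_n(0)=PU^0 .
\end{equation}

\begin{Lemma}\label{L.layer}
For $n$ large, \eqref{EL-n} has a smooth local solution, and $\partial_t^kU_n(0)=PU^{[k]}$ for $0\leq k\leq N$. Moreover, $|\partial^\alpha G|_{\cH^\star}=o(n^{|\alpha|-N})$ for every $\alpha$.
\end{Lemma}
\begin{proof}
The second equation involves $\partial_tw_n$ through $P\cA P$, which is coercive, hence invertible, on $PL^2$. So~\eqref{EL-n} is a smooth ordinary differential equation in the open subset of $PL^2\times PL^2$ where $U_n\in\cO$. For the same reason, the relations obtained by differentiating it at $t=0$ determine the $\partial_t^kU_n(0)$ one after another. The $PU^{[k]}$ satisfy these relations, since $P\Pi_k[PU^\bullet]-G_k=P\Pi_k[U^\bullet]$.

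Since $G=PG$ and $t\leq1/n$ on its support, the bound on $G$ follows from $|G_k|_{\cH^\star}=o(n^{k-N})$, which we now prove. We apply the mean value theorem along the segments joining $U^{[j]}$ to $PU^{[j]}$. It expresses $\Pi_k[PU^\bullet]-\Pi_k[U^\bullet]$ as an average of linear combinations of terms
\[L^{(j+1)}\big((1-P)U^{[k_1]},\Phi_2,\dots,\Phi_j,\,\cdot\,\big),\qquad k_1+\dots+k_j=k,\]
where $\Phi_i$ lies on the segment of index $k_i$. We estimate them by~\eqref{multi-L}. If $k_i\leq N-2$ for all $i\geq2$, the $\Phi_i$ are bounded in $H^2$, and $|(1-P)U^{[k_1]}|_\cH=o(n^{k_1-N})$. Otherwise one $k_i$ with $i\geq2$ is at least $N-1$, and all other indices are at most $1$. We then place this $\Phi_i$ in $\cH$, and use $|(1-P)U^{[k_1]}|_{H^2}=o(n^{k_1+2-N})$ together with $k_1+2\leq k$.
\end{proof}

\subsection{A priori estimates}

Let $e_0=E^N(U^0)^{1/2}$ and
\[I_n(t)=\int_0^t\epsilon+\epsilon\kappa|\partial_tw_n|_Z\ \dd t'.\]

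\begin{Proposition}\label{P.apriori}
There are $C_1$ and $c^{-1}$ of the form $C(\m,h_0^{-1},e_0)$ with the following property. For $n$ large, $U_n$ exists up to the time $T_n$ at which $I_n(T_n)=c$, and on $[0,T_n]$ it satisfies $U_n\in\cO'$ and $E^N(U_n)^{1/2}\leq4C_1e_0$.
\end{Proposition}
\begin{proof}
We drop the index $n$ from $U_n$. Suppose that $U\in\cO$ on $[0,t]$ and that $e:=\sup_{[0,t]}E^N(U)^{1/2}\leq M$. Write $C_M$ for constants $C(\m,h_0^{-1},e_0,M)$. Fix $|\alpha|\leq N$, let $\dot U=\partial^\alpha U$, and decompose
\[\partial^\alpha L'(U)=Q\dot U+r .\]
For $\alpha=0$ we take $Q=\int_0^1L''(sU)\,\dd s$, so that $r=0$. Otherwise we take $Q=L''(U)$. Then $r=0$ if $|\alpha|=1$, and in general $r$ is a linear combination of terms
\[L^{(j+1)}(U)(\partial^{\beta_1}U,\dots,\partial^{\beta_j}U,\,\cdot\,),\qquad j\geq2,\quad1\leq|\beta_i|\leq N-1,\quad\beta_1+\dots+\beta_j=\alpha .\]
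We split $r=r^\cT-(r^\cV,0)$ according to $L=\cT-\cV$.

\medskip\noindent{\em The remainders.} The terms of $\partial_tr$ and $\partial_xr$ have the same form, with $|\beta_i|\leq N$ and $\sum|\beta_i|\leq N+1$. Since $N\geq4$, all their factors except the one of highest order have order at most $N-2$, and so are bounded in $H^2$. Hence~\eqref{multi-V} gives
\begin{equation}\label{rV}
|r^\cV(0)|_{X^\star}\leq C(\m,e_0)\,e_0,\qquad|\partial_tr^\cV|_{X^\star}\leq C_M\,\epsilon e,
\end{equation}
where we used $E^N(U(0))\leq e_0^2$, which follows from Lemma~\ref{L.layer}.

Next, for $\varphi\in Y$, the quantity $\langle\cD r^\cT,\varphi\rangle$ is a linear combination of terms $\epsilon^kB^{(k)}$ with $k\geq1$. In~\eqref{multi-Y} we place $\varphi$ and the factor of highest order in $Y$. That factor is $O(e)$ in $Y$, with a constant $C(\m)$, unless it is $\partial_x^N\zeta$. Indeed, for $|\beta|\leq N-1$ we have $\partial^\beta\zeta\in H^1\subset Y$ and $\partial_t\partial^\beta\zeta=-\partial_x\partial^\beta w$.

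The factor $\partial_x^N\zeta$ can only arise in $\partial_xr^\cT_\zeta$. There $\varphi$ also fills a $\zeta$-slot, so $k\geq2$. Only one derivative is left for the other factors, so at least one $w$-slot is filled by $w$ itself. By~\eqref{shear}, $\epsilon|w|_Z|\partial_x^N\zeta|_Y\leq e$, and one power of $\epsilon$ remains. In all cases,
\begin{equation}\label{rT}
|\cD r^\cT|_{Y^\star}\leq C_M\,\epsilon e .
\end{equation}

\medskip\noindent{\em The energy inequality.} Applying $\partial^\alpha$ to~\eqref{EL-n} gives $P\cD(Q\dot U)=P(f+\partial_xg)$, with
\[f=-\cD r^\cT+\partial_t\partial^\alpha G_w,\qquad g=-r^\cV-\partial^\alpha G_\zeta .\]
Since $P\dot w=\dot w$ and $\langle\partial_xg,\dot w\rangle=\langle g,\partial_t\dot\zeta\rangle$, Lemma~\ref{L.identity} yields
\begin{equation}\label{energy}
\frac{\dd}{\dd t}\Big(\cE_Q(\dot U)-\langle g,\dot\zeta\rangle\Big)=\langle f,\dot w\rangle-\langle\partial_tg,\dot\zeta\rangle-\frac12(\partial_tQ)(\dot U,\dot U).
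\end{equation}
By Lemma~\ref{L.layer}, $\partial^\alpha G(0)$ is $o(1)$ in $\cH^\star$, while $\partial_t\partial^\alpha G$ is $o(n)$ and vanishes for $t\geq1/n$. With~\eqref{rV} and~\eqref{rT}, we obtain
\[\sup_{[0,t]}|g|_{X^\star}+\int_0^t\big(|f|_{Y^\star}+|\partial_tg|_{X^\star}\big)\leq C(\m,e_0)\,e_0+C_M\,\epsilon te+o(1).\]
By~\eqref{rate}, the last term of~\eqref{energy} is at most $C_MI_n'e^2$. We integrate~\eqref{energy}, use~\eqref{coercive}, sum over $\alpha$, take the supremum in time and divide by $e$. This gives
\begin{equation}\label{closed}
e\leq C_1e_0+C_MI_n(t)\,e+o(1),
\end{equation}
where $C_1=C(\m,h_0^{-1},e_0)\geq1$ does not depend on $M$. Integrating $\partial_tU$ in time also gives
\begin{equation}\label{drift}
\epsilon|\zeta(t)-\zeta^0|_{H^2}+\epsilon\kappa|w(t)-w^0|_Z\leq C_MI_n(t)+o(1).
\end{equation}

\medskip\noindent{\em Conclusion.} Take $M=4C_1e_0$, and then $c$ such that $C_Mc\leq d_0/2\leq1/2$. For $n$ large and as long as $I_n(t)\leq c$, \eqref{closed} and~\eqref{drift} improve our assumptions to $e\leq3C_1e_0$ and $U\in\cO'$. The vector field of~\eqref{EL-n} is bounded on this region. By continuity, the solution extends with these bounds until $I_n$ reaches $c$.
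\end{proof}

\subsection{Existence and uniqueness}\label{S.existence}

The derivatives $I_n'$ lie between $\epsilon$ and a constant independent of $n$. So, along a subsequence, $T_n\to T\in(0,\infty)$. Fix $t<T$. The function $U_n$ satisfies~\eqref{EL} up to the residual
\[R_n=\cD L'(U_n)=(1-P)\cD L'(U_n)+\cD G .\]
The second equation of~\eqref{GN} involves at most three derivatives, counting $\Lambda_i$ as one. Hence $\cD L'(U_n)$ is bounded in $H^1$, and the first term of $R_n$ is $O(1/n)$ in $L^2\subset Y^\star$. The second is $o(n^{2-N})$ in $Y^\star$ by Lemma~\ref{L.layer}.

By Lemma~\ref{L.stability}, $U_n$ converges in $C([0,t];\cH)$ to a limit $U$. Interpolating in $t$ and $x$ with the bound on $E^N(U_n)$, we see that $\partial^\alpha U_n\to\partial^\alpha U$ in $C([0,t];\cH)$ for $|\alpha|\leq N-1$. In particular, $U_n\to U$ in $C^1([0,t];H^2\times H^2)$. Thus $U$ solves~\eqref{EL} on $[0,T)$ with data $U^0$, takes values in $\cO'$, and satisfies~\eqref{bound-E} for almost every time. Passing to the limit in $I_n(T_n)=c$ gives
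\begin{equation}\label{IT}
\int_0^T\epsilon+\epsilon\kappa|\partial_tw|_Z\ \dd t=c,
\end{equation}
and~\eqref{bound-T1} follows.

We now check the weak continuity of the derivatives of order $N$, which also extends~\eqref{bound-E} to all times. Apart from $\partial_t^Nw$, each of them is bounded and is the $x$-derivative of a continuous function with values in $L^2$ (recall that $\partial_t^N\zeta=-\partial_x\partial_t^{N-1}w$). These derivatives are therefore weakly continuous. For the remaining one, differentiating~\eqref{EL} gives
\[\cA\,\partial_t^Nw=\partial_x\partial_t^{N-1}L_\zeta-\big(\partial_t^N\cT_w-\cA\,\partial_t^Nw\big).\]
The function $\partial_t^{N-1}L_\zeta$ is continuous in $X^\star$ by~\eqref{multi-L}. In each term of the bracket, the factor of highest order is weakly continuous in $Y$. The other factors have order at most $N-2$, so they are continuous in $H^{7/4}\subset Z$. By~\eqref{multi-Y}, $\cA\,\partial_t^Nw$ is continuous in the sense of distributions. Being bounded in $Y^\star$, it is weakly continuous there. Since $\cA^{-1}:Y^\star\to Y$ is norm continuous in time, $\partial_t^Nw$ is weakly continuous in $Y$.

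Finally, let $\tilde U\in C_{\rm w}([0,T);X^N\times Y^N)$ be another solution with the same data. It belongs to $C^1([0,T);H^2\times H^2)$. If $\tilde U=U$ at some time, then $\tilde U$ stays in the open set $\cO$ for a while, and Lemma~\ref{L.stability} shows that the two solutions still agree. By continuity, $\tilde U=U$ on $[0,T)$.

\subsection{Time of existence}\label{S.time}

It remains to prove~\eqref{bound-T2}. In view of~\eqref{IT}, we must bound $|\partial_tw|_Z$ in terms of the data. In this section, $\lesssim$ hides a constant $C(\m,h_0^{-1},E^N(U^0))$. The operators $\cV''(0)$ and $B[0]$ are Fourier multipliers, with symbols
\[\sa=(\gamma+\delta)\sx^2,\qquad\sbb=\gamma+\delta+\tfrac13\lambda_1^2+\tfrac1{3\delta}\lambda_2^2,\]
and $\sbb$ is comparable to $\sy^2$. The quantity
\[W(t)=\int_\RR\Big(\sa\,|\widehat{\partial_t\zeta}|^2+\sbb\,|\widehat{\partial_tw}|^2\Big)^{1/2}\dd\xi\]
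is continuous in time, and would be conserved by the linear flow. Since $\partial_t\zeta=-\partial_xw$ and $\Bo^{-1/2}\lesssim\kappa^{-1}$,
\begin{equation}\label{W}
|\widehat{\partial_xw}|_{L^1}+|\partial_tw|_Z\lesssim W,\qquad W(0)\lesssim|w^0|_{Z^1}+\kappa^{-1}.
\end{equation}

\begin{Lemma}\label{L.Wiener}
Let $\theta=2/3$ if $N\geq5$, and $\theta=3/5$ if $N=4$. If $\rho\geq\kappa^{-1}$ and $W\leq\rho$ on $[0,t]$, then $W(t)-W(0)\lesssim\epsilon t\rho^{1/3+\theta}$.
\end{Lemma}
\begin{proof}
Differentiating~\eqref{EL} in time gives $\partial_t(\partial_t\zeta)+\partial_x(\partial_tw)=0$ and
\begin{equation}\label{linear}
\sbb(D)\partial_t^2w+\sa(D)\partial_x\partial_t\zeta=S=S_1+S_2+S_3,
\end{equation}
where
\begin{align*}
S_1&=\big(B[0]-B[\epsilon\zeta]\big)(\partial_t^2w,\cdot),\\
S_2&=\epsilon\Big(B'(\cdot\,;\partial_xw,\partial_tw)-2B'(\partial_t\zeta;\partial_tw,\cdot)+B'(\partial_x\partial_tw;w,\cdot)+B'(\cdot\,;w,\partial_x\partial_tw)\Big)+\cdots,\\
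S_3&=\frac{\gamma+\delta}{\Bo}\,\partial_x^2\Big(\big(\phi''(\epsilon\sqrt\mu\,\partial_x\zeta)-1\big)\partial_x\partial_t\zeta\Big).
\end{align*}
The dots stand for the terms $\epsilon^kB^{(k)}$ with $k\geq2$ in $\partial_x\partial_t\cT_\zeta-\partial_t^2\cT_w$. Each of them has $w$ itself in a $w$-slot, and only factors of order at most $2$. At each frequency, the homogeneous system conserves the integrand of $W$. Duhamel's formula thus gives $W(t)-W(0)\lesssim\int_0^t|S|_{Z^-}$, and it suffices to show that
\begin{equation}\label{source}
|S|_{Z^-}\lesssim\epsilon\rho^{1/3+\theta}.
\end{equation}

All derivatives of $U$ of order at most $2$ are $\lesssim1$ in $H^2\subset Z$. By the definition of $\cO$, \eqref{kappa}, \eqref{W} and the bound on $E^4(U)$,
\begin{equation}\label{small}
|\partial_tw|_Z+\epsilon|w|_Z+\Bo^{-1}+\Bo^{-1}|\partial_x\partial_t\zeta|_{H^3}\lesssim\rho,
\end{equation}
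and each of these quantities is also $\lesssim1$. Apply~\eqref{multi-Z} to $S_1$ and $S_2$, and note that $|S_3|_{H^1}\lesssim\epsilon\Bo^{-1}|\partial_x\partial_t\zeta|_{H^3}$. This gives $|S|_{Z^-}\lesssim\epsilon$, so that we may assume $\rho$ small, and more precisely
\begin{equation}\label{source-bis}
|S|_{Z^-}\lesssim\epsilon\big(\rho+|w|_Z|\partial_x\partial_tw|_Z+|\zeta|_Z|\partial_t^2w|_Z\big).
\end{equation}
We bound the four norms on the right-hand side.

\medskip\noindent{\em Undifferentiated factors.} The second equation of~\eqref{EL} expresses $(\gamma+\delta)\partial_x\zeta$ as the sum of
\[-B(\partial_tw,\cdot)-\epsilon B'(\partial_t\zeta;w,\cdot)+\epsilon B'(\cdot\,;w,\partial_xw)+\tfrac12\epsilon^2B''(\cdot,\partial_x\zeta;w,w)\]
and of the capillary term, which is $\lesssim\Bo^{-1}$ in $H^1$. By~\eqref{multi-Z} and~\eqref{small}, $|\partial_x\zeta|_{Z^-}\lesssim\rho$. Also $|\partial_xw|_{Z^-}\lesssim\rho$ by~\eqref{W}. For $f=\zeta$ or $f=w$, split $\int\sy|\hat f|$ at $|\xi|=\rho^{2/3}$ and $|\xi|=\rho^{-2/3}$. On the middle region $\sy^2/|\xi|\lesssim\rho^{-2/3}$, and on the other two we use the Cauchy-Schwarz inequality. This gives
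\[|f|_Z\lesssim\rho^{1/3}|f|_{L^2}+\rho^{-2/3}|\partial_xf|_{Z^-}+\rho^{1/3}|f|_{H^2}\lesssim\rho^{1/3}.\]

\medskip\noindent{\em Second derivatives.} Both $g=\sy\,\widehat{\partial_tw}$ and $g=\widehat{\partial_xw}$ satisfy $|g|_{L^1}\lesssim\rho$ and $|\xi^{N-1}g|_{L^2}\lesssim1$. Splitting at $|\xi|=R=\rho^{\theta-1}$ gives $|\xi g|_{L^1}\lesssim R\rho+R^{5/2-N}\lesssim\rho^\theta$, that is,
\[|\partial_x\partial_tw|_Z+|\widehat{\partial_x^2w}|_{L^1}\lesssim\rho^\theta .\]
Then, by~\eqref{linear} and~\eqref{small},
\[|\partial_t^2w|_Z\lesssim|\widehat{\partial_x^2w}|_{L^1}+\Bo^{-1}|\partial_x\partial_t\zeta|_{H^3}+|S|_{Z^-}\lesssim\rho^\theta+|S|_{Z^-}.\]

\medskip
Inserting these bounds in~\eqref{source-bis} yields $|S|_{Z^-}\lesssim\epsilon\rho+\epsilon\rho^{1/3}(\rho^\theta+|S|_{Z^-})$. Since $\rho$ is small and $1/3+\theta\leq1$, \eqref{source} follows.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T.WP}]
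Let $\rho=C\big(|w^0|_{Z^1}+\kappa^{\nu-1}\big)$, where $1\leq C\lesssim1$ is large enough that $W(0)\leq\rho/2$; see~\eqref{W}. The exponents satisfy $(1-\nu)(5/3-\theta)=1$. Since $\rho\geq\kappa^{\nu-1}$, we have
\[\kappa\rho\geq1\qquad\text{and}\qquad\rho^{1/3+\theta}\leq\kappa\rho^2 .\]
If $W\leq\rho$ on all of $[0,T)$, then~\eqref{IT} and~\eqref{W} give $c\lesssim T\epsilon\kappa\rho$. Otherwise $W$ reaches $\rho$ at a first time $t<T$, and Lemma~\ref{L.Wiener} gives $\rho/2\lesssim T\epsilon\kappa\rho^2$. In both cases,
\[T^{-1}\lesssim\epsilon\kappa\rho\lesssim\epsilon\kappa^\nu+\Upsilon_\F^{1/2}|w^0|_{Z^1},\]
which is~\eqref{bound-T2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ChoiCamassa} W.~Choi and R.~Camassa. Fully nonlinear internal waves in a two-fluid system. {\em J. Fluid Mech.}, 396:1--36, 1999.

\bibitem{ColinLannes} M.~Colin and D.~Lannes. Short pulses approximations in dispersive media. {\em SIAM J. Math. Anal.}, 41:708--732, 2009.

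\bibitem{DafermosHrusa} C.~M. Dafermos and W.~J. Hrusa. Energy methods for quasilinear hyperbolic initial-boundary value problems. Applications to elastodynamics. {\em Arch. Rational Mech. Anal.}, 87:267--292, 1985.

\bibitem{DIT} V.~Duch\^ene, S.~Israwi, and R.~Talhouk. A new class of two-layer Green-Naghdi systems with improved frequency dispersion. {\em Stud. Appl. Math.}, 137:356--415, 2016. Numbering refers to arXiv:1503.02397.

\bibitem{EmeraldPaulsen} L.~Emerald and M.~O. Paulsen. Long time well-posedness and full justification of a Whitham-Green-Naghdi system. arXiv:2306.00711, 2023.

\bibitem{FriedrichsLax} K.~O. Friedrichs and P.~D. Lax. Systems of conservation equations with a convex extension. {\em Proc. Nat. Acad. Sci. U.S.A.}, 68:1686--1688, 1971.

\bibitem{JoChoi} T.-C. Jo and W.~Choi. Dynamics of strongly nonlinear internal solitary waves in shallow water. {\em Stud. Appl. Math.}, 109:205--227, 2002.

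\bibitem{Lannes} D.~Lannes. A stability criterion for two-fluid interfaces and applications. {\em Arch. Ration. Mech. Anal.}, 208:481--567, 2013.

\bibitem{LiuYang} X.~Liu and B.~Yang. Local well-posedness of the inviscid shallow water equations with surface tension. arXiv:2608.21704, 2026.

\bibitem{MilaniShibata} A.~Milani and Y.~Shibata. On compatible regularizing data for second order hyperbolic initial-boundary value problems. {\em Osaka J. Math.}, 32:347--362, 1995.

\bibitem{MilesSalmon} J.~Miles and R.~Salmon. Weakly dispersive nonlinear gravity waves. {\em J. Fluid Mech.}, 157:519--531, 1985.

\bibitem{Miyata} M.~Miyata. An internal solitary wave of large amplitude. {\em La Mer}, 23:43--48, 1985.

\bibitem{RoussetTzvetkov} F.~Rousset and N.~Tzvetkov. Transverse instability of the line solitary water-waves. {\em Invent. Math.}, 184:257--388, 2011.

\end{thebibliography}

\end{document}
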